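# Ternary words with any prescribed number of square-free reducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reduct of a word is a square-free word obtained from it by repeatedly replacing a factor $XX$ by $X$. We prove that for every $m\ge1$ some ternary word of length $O(\log 2m)$ has exactly $m$ reducts. This is optimal up to the constant. It solves a problem and disproves a conjecture of Grytczuk and Stankiewicz. We also raise their lower bound on the maximum number of reducts of a word of length $n$ from about $1.0073^n$ to $1.078^n$ over three letters, and from about $1.0757^n$ to $1.122^n$ over four letters.

## 1. Introduction

Write $UXXV\to UXV$ for a *square reduction*, where $X$ is non-empty, and write $\leadsto$ for a sequence of zero or more reductions. A *reduct* of $W$ is a square-free word $R$ with $W\leadsto R$. Let $r(W)$ be the number of reducts of $W$. Let $f_k(n)$ be the maximum of $r(W)$ over words of length $n$ on $k$ letters. Repeating the last letter of a word shows that $f_k$ is non-decreasing.

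**Previous results.** Grytczuk and Stankiewicz [3] observed that every binary word has exactly one reduct, and obtained the following results.

* Ternary words can have arbitrarily many reducts. More precisely, $f_3(n)$ grows exponentially, with stated base approximately $1.0073$.
* Over four letters, every positive integer is the number of reducts of some word. Their words with $m$ reducts have length at least quadratic in $m$.
* $f_4(n)=\Omega(4^{n/19})$, where $4^{1/19}\approx1.0757$.

They asked whether a ternary word can have exactly $80$ reducts [3, Problem 1]. They conjectured that infinitely many positive integers are not the number of reducts of any ternary word [3, Conjecture 1].

Leupold [5] had earlier shown, using four letters, that the number of reducts (duplication roots) can be exponential. As I recall it, the base stated there is $110^{1/42}\approx1.1184$. I know of no later improvement of these results.

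**New results.**

**Theorem 1.** *There is an absolute constant $C$ such that, for every integer $m\ge1$, some ternary word of length at most $C\log_2(2m)$ has exactly $m$ reducts.*

Thus ternary words of length at most $n$ realize every value up to an exponential bound. This strengthens Theorems 1, 2 and 3 of [3] simultaneously, answers Problem 1 affirmatively, and disproves Conjecture 1. Three letters are necessary. Logarithmic length is also necessary, because reducts are subsequences and so $r(W)\le2^{|W|}$.

**Theorem 2.** *For every $n\ge1$ we have $f_3(25n+1)\ge6.6^n$. In particular, $f_3(n)\ge1.078^n$ for all large $n$.*

This exceeds even the four-letter bound of [3].

**Theorem 3.** *For every $n\ge1$ we have $f_4(12n+2)\ge4^n$. In particular, $f_4(n)\ge1.122^n$ for all large $n$.*

We do not determine the exact growth rates of $f_3$ and $f_4$.

**Tools.** We use two published results on words. A morphism is *uniform* if all letters have images of the same positive length. It is *square-free* if it maps square-free words to square-free words.

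**Theorem A** (Brandenburg [1]). *For every finite alphabet $\Sigma$ there is a uniform square-free morphism from $\Sigma^*$ to $\{0,1,2\}^*$.*

Fix a square-free sequence $\kappa_0\kappa_1\kappa_2\cdots$ on four letters in which any three consecutive letters are distinct. One is obtained from an infinite ternary square-free word by inserting a fourth letter after every second letter.

**Theorem B** (Kündgen and Pelsmajer [4, Lemma 3]). *Let $z_1,\dots,z_{2p}$ be non-negative integers with $|z_{i+1}-z_i|\le1$ for all $i<2p$. If $\kappa_{z_i}=\kappa_{z_{i+p}}$ for all $i\le p$, then $z_i=z_{i+p}$ for all $i\le p$.*

Realizing integers as combinatorial counts through continued fractions is a known idea in other settings; see Chan and Pak [2]. The averaging in Section 4 is in the spirit of Yao and Knuth [8]. Section 6 uses a variant of Shur's encoding of ternary words [7] and a weighted form of Rosenfeld's counting argument [6].

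## 2. Two encodings that preserve the number of reducts

Call a word *proper* if it is non-empty and adjacent letters are distinct. A reduction keeps the first and last letters and creates no new factor of length two. In particular, it preserves properness.

If $h$ is a non-erasing morphism, then $U\to V$ implies $h(U)\to h(V)$. Put $\mathcal D=\{U:W\leadsto U\}$, and suppose that

1. $h$ is injective on $\mathcal D$;
2. for $U\in\mathcal D$, every word obtained from $h(U)$ by one reduction equals $h(V)$ for some $V$ with $U\to V$.

Then the words reachable from $h(W)$ are exactly those of $h(\mathcal D)$. Moreover, for $U\in\mathcal D$ the word $h(U)$ is square-free if and only if $U$ is. Hence $r(h(W))=r(W)$.

**Lemma 4.** *If $h$ is a uniform square-free morphism and $W$ is proper, then $h(W)$ is proper and $r(h(W))=r(W)$.*

*Proof.* Call the images of letters *blocks*, and let $\ell$ be their length. For letters $x\ne y$ the word $h(xy)$ is square-free. So $h$ is injective and $h(W)$ is proper. It remains to check condition 2 for a proper word $U$.

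Consider an occurrence of $XX$ in $h(U)$. Factors of $U$ of length at most three are square-free, so this occurrence meets at least four blocks. It therefore contains two whole blocks, and one of its halves contains a whole block $h(x)$.

The corresponding copy of $h(x)$ in the other half is also a block. Otherwise $h(x)=st$, where $s$ is a non-empty suffix of $h(y)$, $t$ is a non-empty prefix of $h(z)$, and $yz$ is a factor of $U$. Then $h(yx)$ contains $ss$ and $h(xz)$ contains $tt$. This forces $y=x=z$, contrary to properness. Hence $\ell$ divides $|X|$.

If the square starts at a block boundary, it is the image of a square of $U$, and we are done. Otherwise it lies in the image of a factor $xuyuz$ of $U$, where $x,y,z$ are letters and
$$X=s\,h(u)\,t,\qquad h(y)=ts.$$
Here $s$ is a suffix of $h(x)$ and $t$ is a prefix of $h(z)$. The reduction replaces $h(xuyuz)$ by $h(xuz)$. Since $h(xyz)$ contains $stst$, we have $x=y$ or $y=z$. In either case $xuyuz\to xuz$. ∎

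Let $\Gamma$ be a finite alphabet. The *level* of a letter $(g,i)\in\Gamma\times\{0,1,2,\dots\}$ is $i$. A word in these letters is *layered* if the levels of adjacent letters differ by at most one. Define a morphism by $\pi(g,i)=(g,\kappa_i)$. Its target alphabet has $4|\Gamma|$ letters.

**Lemma 5.** *If $W$ is proper and layered, then $\pi(W)$ is proper and $r(\pi(W))=r(W)$.*

*Proof.* Every word $U$ reachable from $W$ is layered and has the same first letter as $W$. Any three consecutive terms of $\kappa$ are distinct, so $\pi(U)$ determines the levels of $U$ one after another. This gives condition 1.

By Theorem B, every square in $\pi(U)$ is the image of a square of $U$ at the same positions. This gives condition 2 and properness. ∎

## 3. Words whose reducts are counted by continuants

Continuants are defined by $K()=1$, $K(a_1)=a_1$ and
$$K(a_1,\dots,a_k)=a_kK(a_1,\dots,a_{k-1})+K(a_1,\dots,a_{k-2}).$$
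This recurrence gives Euler's rule
$$K(a_1,\dots,a_k)=\sum_{\mathcal M}\ \prod_{i\text{ not covered by }\mathcal M}a_i,\tag{1}$$
where $\mathcal M$ ranges over all matchings of the path $1,2,\dots,k$.

**Proposition 6.** *There is an absolute constant $B\ge1$ with the following property. For any proper ternary words $A_0,A_1,\dots,A_k$ with $k\ge1$, there is a proper ternary word of length at most $B\sum_{i=0}^k|A_i|$ having exactly*
$$r(A_0)\,K\bigl(r(A_1),\dots,r(A_k)\bigr)$$
*reducts.*

*Proof.* Let $\Gamma=\{0,1,2,p,q,s,t\}$. Regard $A_i$ as written in the level-$i$ copies of $0,1,2$. Write $p_i,q_i,s_i,t_i$ for the other four letters of level $i$. For $1\le i\le k$, fix a reduct $R_i$ of $A_i$ and put
$$M_i=(p_iq_i)^2A_i(s_it_i)^2,\qquad F_i=q_ip_iq_i\,R_i\,s_it_i,\qquad G_i=p_iq_i\,R_i\,s_it_is_i.$$
For $1\le i<k$ define the *link* $J_i=G_{i+1}F_i$. The word
$$W=A_0\,M_1J_1M_2J_2\cdots J_{k-1}M_k$$
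is proper and layered, and
$$|W|\le|A_0|+\sum_{i=1}^k(3|A_i|+18)\le21\sum_{i=0}^k|A_i|.$$

A *configuration* is a word $A_0'M_1'J_1'\cdots J_{k-1}'M_k'$ in which each $J_i'$ is either $J_i$ or empty, $A_i\leadsto A_i'$ for all $i$, and
$$M_i'=(p_iq_i)^{\alpha_i}A_i'(s_it_i)^{\beta_i},\qquad \alpha_i,\beta_i\in\{1,2\}.$$

**Claim.** The squares in a configuration are exactly the following:

* (a) squares inside some $A_i'$;
* (b) the prefix $(p_iq_i)^2$ of $M_i'$ when $\alpha_i=2$, and its suffix $(s_it_i)^2$ when $\beta_i=2$;
* (c) the square $(F_iG_{i+1})^2$, which occurs precisely when $J_i$ is present and
$$(\alpha_i,A_i',\beta_i)=(2,R_i,1),\qquad(\alpha_{i+1},A_{i+1}',\beta_{i+1})=(1,R_{i+1},2).\tag{2}$$

To prove the claim, note that the maximal factors of constant level are $A_0'$, the words $M_i'$, and the two parts of each link present. Each $M_i'$, $F_i$ and $G_i$ is a concatenation of three words over pairwise disjoint alphabets, and a square in it must lie in one of the three. So a square of constant level has type (a) or (b).

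Now let $XX$ be a square whose level is not constant. For each $i$, a descent from level $i+1$ to level $i$ occurs at most once in the configuration, namely inside $J_i$. Hence $X$ contains no descent. The levels along $X$ are thus non-decreasing and non-constant, so the junction between the two copies of $X$ is a descent, say the one in $J_i$.

It follows that $X=X'X''$, where $X'$ has level $i$, $X''$ has level $i+1$, and both are non-empty. The two middle factors of $X'X''X'X''$ are maximal factors of constant level. Therefore $X''=G_{i+1}$ and $X'=F_i$. This square occurs exactly when $M_i'$ ends with $F_i$ and $M_{i+1}'$ begins with $G_{i+1}$, which is condition (2). The claim is proved.

A reduction of type (c) deletes $J_i$ and changes nothing else. So every word reachable from $W$ is a configuration.

The exponents $\alpha_i,\beta_i$ never increase. Hence $(\alpha_i,\beta_i)$ cannot take both values $(2,1)$ and $(1,2)$ in one sequence of reductions. By (2), the edges $\{i,i+1\}$ whose links are deleted form a matching $\mathcal M$. In a reduct, all exponents equal $1$ and every $A_i'$ is a reduct of $A_i$. Moreover $A_i'=R_i$ whenever $\mathcal M$ covers $i$.

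Conversely, choose a matching $\mathcal M$, a reduct of $A_0$, and a reduct of $A_i$ for every uncovered $i\ge1$. For each edge of $\mathcal M$, bring its two words $M_i,M_{i+1}$ to the states (2) and delete the link. Then lower all exponents to $1$ and reduce the remaining $A_i$ as chosen. By the claim, the result is square-free. Different choices give different words, because the descents show which links are present and the $A_i'$ can then be read off.

By (1), $r(W)=r(A_0)K(r(A_1),\dots,r(A_k))$. Finally, use Theorem A to fix a uniform square-free morphism $h$ from $28$ letters to three, with block length $\ell$. By Lemmas 5 and 4, the word $h(\pi(W))$ has the required properties with $B=21\ell$. ∎

Let $L(m)$ be the least length of a proper ternary word with exactly $m$ reducts, with $L(m)=\infty$ if there is none. Proposition 6 gives
$$L\bigl(d\,K(a_1,\dots,a_k)\bigr)\le B\Bigl(L(d)+\sum_{i=1}^kL(a_i)\Bigr).\tag{3}$$
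Since $L(1)=1$ and $K(m-1,1)=m$, induction shows that **$L(m)$ is finite for every $m$**. This already settles Problem 1 and Conjecture 1 of [3].

## 4. Logarithmic length: proof of Theorem 1

Put $\lambda(x)=\log_2(2x)$.

**Lemma 7.** *For every $\varepsilon>0$ there is an integer $t_0$ such that every integer $m\ge t_0$ can be written as $m=d\,K(a_1,\dots,a_k)$, with positive integers $d,a_1,\dots,a_k$ satisfying $1\le k\le2\lambda(m)$ and*
$$\lambda(d)+\sum_{i:\,a_i\ge t_0}\lambda(a_i)\le\varepsilon\lambda(m).\tag{4}$$

*Proof.* Choose $v$ uniformly from $\{1,\dots,m\}$ and run Euclid's algorithm:
$$\rho_0=m,\qquad\rho_1=v,\qquad\rho_{i-1}=a_i\rho_i+\rho_{i+1}\quad(1\le i\le k).$$
It ends with $\rho_k=d=\gcd(m,v)$ and $\rho_{k+1}=0$. Since $\rho_{i-1}\ge2\rho_{i+1}$, we have $k\le2\lambda(m)$.

Put $n_0=0$ and $n_i=K(a_1,\dots,a_{i-1})$ for $i\ge1$. Induction on $i$ gives
$$m=n_i\rho_{i-1}+n_{i-1}\rho_i,\qquad n_iv\equiv(-1)^{i-1}\rho_i\pmod m\qquad(1\le i\le k+1).$$
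In particular $m=dK(a_1,\dots,a_k)$, and $m\ge a_in_i\rho_i$ for $i\le k$.

Fix $t\ge2$. If $a_i\ge t$, then $n=n_i$ lies in $\{1,\dots,m\}$ and satisfies
$$nv\equiv\pm\rho\pmod m\quad\text{for some integer }\rho\text{ with }1\le\rho\le\frac m{tn}.\tag{5}$$
Different such indices $i$ give different $n$, because the sequence $(n_i)$ is non-decreasing and $n_{i+1}\ge a_in_i$.

For fixed $n$, put $g=\gcd(n,m)$. In (5), $\rho$ must be a multiple of $g$, and each choice of $\rho$ and of the sign admits $g$ values of $v$. So (5) has probability at most $2/(tn)$. Therefore
$$\mathbb E\,\#\{i:a_i\ge t\}\le\frac2t\sum_{n=1}^m\frac1n\le\frac{2\lambda(m)}t.$$
Splitting the values $a_i$ into ranges $[2^j,2^{j+1})$ gives, for $j_0\ge1$,
$$\mathbb E\sum_{i:\,a_i\ge2^{j_0}}\lambda(a_i)\le2\lambda(m)\sum_{j\ge j_0}\frac{j+2}{2^j}.$$
Fix $j_0$, depending only on $\varepsilon$, so that this is at most $\frac\varepsilon2\lambda(m)$.

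For each divisor $e$ of $m$ we have $\Pr(d=e)\le1/e$. Hence $\mathbb E d\le\tau(m)$, the number of divisors of $m$. Concavity of $\lambda$ and the standard bound $\tau(m)=m^{o(1)}$ give $\mathbb E\lambda(d)\le\frac\varepsilon2\lambda(m)$ for all large $m$.

So if $t_0\ge2^{j_0}$ is large enough and $m\ge t_0$, the left side of (4) has expectation at most $\varepsilon\lambda(m)$. Some $v$ therefore satisfies (4). ∎

*Proof of Theorem 1.* Apply Lemma 7 with $\varepsilon=1/(2B)$. Let $L_0=\max_{a\le t_0}L(a)$, which is finite by Section 3, and put $C=4BL_0$. We prove $L(m)\le C\lambda(m)$ by induction on $m$. This is clear for $m\le t_0$.

For $m>t_0$, take the representation given by Lemma 7. Since $\varepsilon<1$, inequality (4) shows that $d$ and all the $a_i\ge t_0$ are smaller than $m$. Apply the induction hypothesis to them, and use $L(a_i)\le L_0$ for the other $a_i$. By (3),
$$L(m)\le B\bigl(2L_0\lambda(m)+C\varepsilon\lambda(m)\bigr)=C\lambda(m).\qquad∎$$

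## 5. Four letters: proof of Theorem 3

For letters $a,b,c,d$ and all $\epsilon,\delta\in\{0,1\}$ we have
$$(abcb)\,abcbc\ \leadsto\ (abcb)^\epsilon\,abc,\tag{6}$$
$$(abcb)\,abcbcd\,(cbcd)\ \leadsto\ (abcb)^\epsilon\,abcd\,(cbcd)^\delta.\tag{7}$$
Indeed, each bracketed factor is half of a square whose other half lies in the unbracketed part. Delete any of the bracketed factors, and then reduce $bcbc$ in the unbracketed part. The word in (6) is the basic example of [3].

The left side of (7) has length $14$. Both sides begin with $ab$ and end with $cd$. For $i=0,\dots,n-1$, take the left side of (7) with
$$(a,b,c,d)=(2i,\,2i+1,\,2i+2,\,2i+3).$$
Join these $n$ words so that consecutive ones overlap in two letters. This gives a word $H$ of length $12n+2$ over the non-negative integers, in which adjacent letters differ by one.

The reductions (7) preserve the overlaps, so they can be applied independently. They produce $4^n$ distinct walks from $0$ to $2n+1$. In each of these walks, every maximal descending stretch has the form $j+1,j,j-1$, and the centres $j$ strictly increase along the walk. Consequently each factor of the form $xyx$ occurs at most once, and no factor $xyxy$ occurs.

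Suppose one of these walks contains a square $XX$. Then $X$ contains no factor $xyx$, so $X$ is strictly monotone. Its last letter differs by one from its first, so $|X|=2$. This gives a factor $xyxy$, a contradiction.

Thus $r(H)\ge4^n$. Lemma 5 with $|\Gamma|=1$ turns $H$ into a four-letter word of the same length with the same number of reducts. ∎

## 6. Three letters: proof of Theorem 2

### 6.1. The construction

View a proper word over $\mathbb Z/3$ as a walk with steps $\pm1$. A *turn* is an interior position at which the direction changes. A *run* is a maximal sequence of equal steps. The *code* of the word is its sequence of run lengths, written as a string of digits. A code determines the word once we require the first letter to be $0$ and the first step to be $+1$.

Define six codes, called *pieces*:
$$\mathsf F=4,\quad\mathsf T=323;\qquad\mathsf P=2,\quad\mathsf Q=324,\quad\mathsf R=423,\quad\mathsf S=32323.$$
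Each piece has an odd number of entries. The alternating sum of the entries is $4$ for $\mathsf F$ and $\mathsf T$, it is $2$ for $\mathsf P$, and it is $5$ for $\mathsf Q,\mathsf R,\mathsf S$.

Read the following two integer walks modulo $3$.

* The walk $0\,(1232)\,12323\,4$ has code $32212$. By (6), it reduces to words with codes $\mathsf F$ and $\mathsf T$.
* The walk $0\,(1232)\,123234\,(3234)\,5$ has code $3221223$. By (7), it reduces to words with codes $\mathsf Q,\mathsf R,\mathsf S$ and $5$. The last of these is $012012$, which reduces to $012$, with code $\mathsf P$.

These reductions preserve the end letters and the directions of the first and last steps. They remain valid after any permutation of the alphabet.

Let $W_n$ be the ternary word with code $(32212\;3221223)^n$. It has length $25n+1$. By the above, it reduces to the word with code $x_1x_2\cdots x_{2n}$ for every sequence of pieces such that
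$$x_i\in\{\mathsf F,\mathsf T\}\ \text{ for odd }i,\qquad x_i\in\{\mathsf P,\mathsf Q,\mathsf R,\mathsf S\}\ \text{ for even }i.\tag{8}$$
Within each of the two sets in (8), no piece is a prefix or a suffix of another. In particular, distinct sequences give distinct words.

Call a sequence (8) *good* if, as a sequence of pieces,

* **(G1)** it contains none of $\mathsf{PFP}$, $\mathsf{PTP}$, $\mathsf{QFR}$, $\mathsf{SFS}$;
* **(G2)** for no $j\ge1$ does it contain $12j-2$ consecutive pieces with period $6j$.

We show that good sequences give square-free words, and then count them.

### 6.2. Good sequences give square-free words

**Lemma 8.** *The ternary word $w$ given by a good sequence is square-free.*

*Proof.* Let $Z$ be the code of $w$. Its entries lie in $\{2,3,4\}$, and $22$ does not occur in it. A *gap* is a place between two consecutive entries of a code. A gap is a *cut* if neither adjacent entry is $2$.

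The cuts of $Z$ are exactly the boundaries between pieces that are not adjacent to a piece $\mathsf P$. By (G1), they divide $Z$ into *segments* taken alternately from
$$\{\mathsf F,\mathsf T,\mathsf{FPF},\mathsf{FPT},\mathsf{TPF},\mathsf{TPT}\}\qquad\text{and}\qquad\{\mathsf Q,\mathsf R,\mathsf S\}.$$
The only exception is that a final segment of the first kind may be $\mathsf{FP}$ or $\mathsf{TP}$. This description gives the following fact.

**(†)** Three consecutive gaps of $Z$ contain at most two cuts. If they contain two, these cuts enclose a segment $\mathsf F$.

Suppose that $w$ contains a square $XX$, and put $p=|X|$. Since $w$ is proper and has no run of length one, $p\ge3$. Extend this occurrence to a two-sided infinite word $w^*$ of period $p$. Every factor of $w^*$ of length four occurs in $XX$. So $w^*$ has no equal adjacent letters and no two adjacent turns. It does have turns, since otherwise $XX$ would contain five equal consecutive steps.

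Let $N\ge2$ be the number of turns in a period of $w^*$. It is even, since the directions of the steps are periodic. The code $Z^*$ of $w^*$ has period $N$. A period of $w^*$ is a closed walk in $\mathbb Z/3$, so:

**(‡)** Any $N$ consecutive entries of $Z^*$ have sum $p$ and alternating sum divisible by $3$.

The positions of $XX$ include $2N$ turns of $w^*$. The first and last positions of $XX$ are adjacent modulo $p$, so at most one of them is a turn of $w^*$. Hence at least $2N-1$ of these turns are interior to $XX$, and they are also turns of $w$. The runs between $2N-1$ consecutive such turns form a common factor
$$Y=y_1y_2\cdots y_{2N-2}$$
of $Z$ and $Z^*$.

Let $u,u^*$ be the entries immediately before $Y$ in $Z$ and $Z^*$ respectively, and let $v,v^*$ be those immediately after it. The words $w$ and $w^*$ agree on all $2p-1$ steps of $XX$. Therefore
$$u\ne u^*\text{ and }v\ne v^*\quad\Longrightarrow\quad2p-1\le\min(u,u^*)+\sum_iy_i+\min(v,v^*).\tag{9}$$

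**The case $N=2$.** By (‡), $Y$ is $33$ or $44$. Every occurrence of $33$ in $Z$ has a $2$ on both sides, so (9) would give $11\le10$. An occurrence of $44$ comes from $\mathsf{QF}$ or $\mathsf{FR}$. Since $\mathsf{QFR}$ is excluded, one neighbouring entry is $2$ and the other is at most $3$. Then (9) would give $15\le13$.

From now on $N\ge4$. The word $Y$ has $2N-3\ge N$ gaps, so $22$ does not occur in $Z^*$. Let $k$ be the number of cuts among $N$ consecutive gaps of $Z^*$. Each entry $2$ accounts for exactly two gaps that are not cuts, so $k$ is even.

The gaps of $Y$ form two full periods with three gaps missing. The missing gaps are congruent modulo $N$ to the three middle gaps of $Y$, namely those of $y_{N-2}y_{N-1}y_Ny_{N+1}$. If $c$ of these three are cuts, then $Y$ has exactly $2k-c$ cuts. By (†), $c\le2$.

**The case $k=0$.** Here $Y$ lies in one segment and has at least six entries. That segment must be $\mathsf{TPT}=3232323$, and $N=4$. A period then has alternating sum $\pm2$, contrary to (‡).

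**The case where $k\ge2$ and $Y$ has at most $k$ cuts.** Then $k=c=2$. So $Y$ has exactly two cuts, and by (†) they enclose a segment $\mathsf F$, which is $y_{N-1}$ or $y_N$. The two sets of pieces and condition (G1) are invariant under reversal of codes, so the two possibilities are symmetric. Assume that the segment is $y_N$.

Then $y_1\cdots y_{N-1}$ is a suffix of the preceding segment, which is $\mathsf Q$, $\mathsf R$ or $\mathsf S$. This suffix has odd length at least three. By (‡), its alternating sum is congruent to $4$ modulo $3$, so it is not the whole segment. Hence it is the suffix $323$ of $\mathsf S$. Thus $Y=323432$ and $p=12$.

The segment after $\mathsf F$ begins with $32$. Since $\mathsf{SFS}$ is excluded, it is $\mathsf Q$. Therefore $(u,u^*)=(2,4)$ and $(v,v^*)=(4,3)$. Now (9) gives $23\le2+17+3$, which is false.

**The case where $k\ge2$ and $Y$ has at least $k+1$ cuts.** The first and the $(k+1)$-st cuts of $Y$ enclose a factor $\Pi$ with $N$ entries, consisting of whole pieces. Each piece has an odd number of entries, so $\Pi$ consists of an even number $2h$ of pieces. Its alternating sum is congruent to $\pm h(4-5)$ modulo $3$. By (‡), $2h=6j$ for some $j\ge1$.

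Write $Y=Y'\Pi Y''$. Since $Y$ has period $N$ and $|Y'|+|Y''|=N-2$, we have
$$\Pi=Y''\,y\,y'\,Y'$$
for two entries $y,y'$. So all but at most two pieces of $\Pi$ lie wholly in its prefix $Y''$ or wholly in its suffix $Y'$.

By the prefix property of the sets in (8), the pieces lying in that prefix are repeated as the pieces immediately after $\Pi$. By the suffix property, the pieces lying in that suffix are repeated as the pieces immediately before $\Pi$. We obtain at least $6j+(6j-2)$ consecutive pieces with period $6j$, contrary to (G2).

Every case leads to a contradiction, so $w$ is square-free. ∎

### 6.3. Counting good sequences

**Lemma 9.** *The number $g_n$ of good sequences with $2n$ pieces is at least $6.6^n$.*

*Proof.* Give a sequence the weight $56$, $62$, $72$ or $63$ according as its last piece is $\mathsf P$, $\mathsf Q$, $\mathsf R$ or $\mathsf S$. Give the empty sequence the weight $72$. Let $\omega_n$ be the total weight of the good sequences with $2n$ pieces. Then $\omega_0=72$ and $56g_n\le\omega_n\le72g_n$.

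Put $\theta=6.6$. We prove by induction on $n$ that $\omega_{n+1}\ge\theta\omega_n$.

A good sequence has eight extensions by two pieces, of total weight $2(56+62+72+63)=506$. The table shows the weight that remains after imposing (G1).

| Last piece | Excluded extensions | Remaining weight | $7\times$ original weight |
|---|---|---|---|
| $\mathsf P$ | $\mathsf{FP},\mathsf{TP}$ | 394 | 392 |
| $\mathsf Q$ | $\mathsf{FR}$ | 434 | 434 |
| $\mathsf R$, or empty sequence | none | 506 | 504 |
| $\mathsf S$ | $\mathsf{FS}$ | 443 | 441 |

So the extensions $x_1\cdots x_{2n+2}$ of good sequences that satisfy (G1) have total weight at least $7\omega_n$.

If such an extension is not good, then for some $j\ge1$ it has $12j-2$ consecutive pieces with period $6j$, ending at $x_{2n+2}$ or at $x_{2n+1}$. The last $6j-2$ of these pieces are determined by the earlier ones. Fix $j$, and put $g_i=0$ for $i<0$.

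* Suppose such a factor ends at $x_{2n+2}$. The extension is determined by its first $2(n+2-3j)$ pieces, which form a good sequence. There are at most $g_{n+2-3j}$ such extensions.
* Otherwise the factor ends at $x_{2n+1}$, and $x_{2n+2}\ne x_{2n+2-6j}$. The extension is determined by its first $2(n+1-3j)$ pieces, the next piece (two choices), and its last piece (three choices). There are at most $6g_{n+1-3j}$ such extensions.

Each extension has weight at most $72$. The induction hypothesis gives $g_{n-s}\le\theta^{-s}\omega_n/56$ for $s\ge0$. Hence
$$\frac{\omega_{n+1}}{\omega_n}\ \ge\ 7-\frac{72}{56}\sum_{j\ge1}\bigl(\theta^{2-3j}+6\theta^{1-3j}\bigr)
=7-\frac97\cdot\frac{\theta^2+6\theta}{\theta^3-1}
=7-\frac97\cdot\frac{83.16}{286.496}>6.62.$$
This completes the induction, and $g_n\ge\omega_n/72\ge\theta^n$. ∎

*Proof of Theorem 2.* By Section 6.1 and Lemma 8, distinct good sequences with $2n$ pieces give distinct reducts of $W_n$. By Lemma 9,
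$$f_3(25n+1)\ge r(W_n)\ge6.6^n.$$
The second assertion follows because $f_3$ is non-decreasing and $6.6^{1/25}>1.078$. ∎
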